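# Exact scaling exponents for the helicity flux in a shell model of turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the GOY shell model energy and helicity are cascaded together. Beyond third order, the scaling exponents of the helicity flux have been known only from simulations. We relate them exactly to the exponents of the energy cascade. Where the energy flux is anomalous, the even moments of the two fluxes have identical exponents. The two-fifteenth law extends to an exact law at every order $p>3$, with exponents on the concave curve $2+\zeta(p-3)$. In general this curve is not the leading one for the odd moments. In a forward, anomalous cascade the odd moments of order $p>3$ also have the energy exponents, for almost every spectral filter near the sharp cut-off.

## 1 Introduction

A helical forcing sends both quadratic invariants of three-dimensional flow towards small scales. The constancy of the mean energy flux $\bar\varepsilon$ is expressed by the four-fifth law. The constancy of the mean helicity flux $\bar\delta$ is expressed by the two-fifteenth law [1,2], by which a mirror-odd third order velocity correlation at separation $l$ equals $(2/15)\bar\delta l^2$. The two correlations have the same dimension, but their scaling exponents are 1 and 2.

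Comparing $\bar\delta$ with the dissipation of helicity of one sign, at viscosity $\nu$, gives the wave number [3]

$$K_H\sim(\bar\delta^3/\nu^3\bar\varepsilon^2)^{1/7}.$$

In shell models with one sign of helicity per shell, the range of constant mean helicity flux ends there. With mirror-symmetric dynamics the two signs largely cancel and the range extends further [4].

The physical picture behind this paper is the following. The helicity flux through wave number $k$ fluctuates with an amplitude of $k$ times the energy flux, and $\bar\delta$ is a small offset to these fluctuations. The even moments measure the amplitude. The odd moments receive one contribution from the offset and another from the skewness of the fluctuations. We determine the exponents belonging to each.

## 2 The anomalous scaling exponents

The moments of the energy flux are observed to scale with exponents different from the Kolmogorov (K41) values $p/3$. Ditlevsen and Giuliani [5] measured the corresponding exponents for the helicity flux in the GOY model. The even ones came out slightly above the energy exponents. The odd ones lay on a separate curve through the value 2 at $p=3$. They deduced the concavity of that curve from the assumption that the anti-symmetric part of the probability density function (pdf) has one sign.

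Biferale, Pierotti and Toschi [6] had measured coinciding even exponents in a two-component model. Chen et al. [7] contrasted both findings with Navier–Stokes simulations, in which the helicity flux is the more intermittent one. Sahoo, De Pietro and Biferale [8] proposed the dimensional value $p/3+1$ for the odd exponents and measured deviations at high order. The recent theory based on hidden scale invariance [9] concerns the energy cascade. To our knowledge, no exact relation is known for the exponents of the helicity flux beyond the third order law.

We will prove three such relations for the model and forcing of [5]. We do not prove that the energy flux is anomalous. Where this is needed, it is stated as a hypothesis.

The helicity-conserving GOY model [10,11] is

$$\dot u_n=ik_n\Big(u_{n+2}u_{n+1}-\frac{\lambda-1}{\lambda^2}u_{n+1}u_{n-1}-\frac1{\lambda^3}u_{n-1}u_{n-2}\Big)^*-\nu k_n^2u_n+f_n ,\tag{1}$$

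where $n=1,\dots,N$, $k_n=\lambda^n$, and $u_n=0$ for other $n$. Any $\lambda>1$ is allowed, the standard value being 2. Shell $n$ has energy $E_n=|u_n|^2$ and helicity $H_n=\kappa_nE_n$, with $\kappa_n=(-\lambda)^n$. One shell is forced at constant power, $f_{n_0}=\bar\varepsilon/(2u_{n_0}^*)$. The helicity input $\bar\delta=\kappa_{n_0}\bar\varepsilon$ is then constant too.

In terms of the triad transfer $T_n=-2k_{n-1}\,\mathrm{Im}(u_{n-1}u_nu_{n+1})$, the non-linear term gives

$$\dot E_n|_{\rm nl}=-T_{n+1}+(1-\lambda^{-1})T_n+\lambda^{-1}T_{n-1}.\tag{2}$$

Summing over shells, we obtain the known expressions for the fluxes out of the first $n$ shells,

$$\Pi^E_n=T_{n+1}+T_n/\lambda,\qquad \Pi^H_n=\kappa_n\eta_n,\qquad \eta_n=T_{n+1}-T_n.\tag{3}$$

For $n\ge n_0$ the resolved helicity $H_{\le n}=\sum_{m\le n}H_m$ obeys

$$\dot H_{\le n}=\bar\delta-\Pi^H_n-D_n,\qquad D_n=2\nu\sum_{m\le n}k_m^2H_m.\tag{4}$$

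For $\nu>0$ the energy is bounded and the forcing keeps $u_{n_0}$ away from zero. Stationary probability measures therefore exist and have compact support. Let $\langle\cdot\rangle_\nu$ be any of them.

We assume throughout that an inertial range exists, in the following sense. Along a sequence $\nu\to0$, $N\to\infty$, every moment of each $u_n$ stays bounded, by a bound that grows at most exponentially with $n$. Along a subsequence, the averages of all continuous observables of finitely many shells with polynomial growth then converge. We write $\langle\cdot\rangle$ for the limit. For $n\ge n_0$ we have $\langle\Pi_n^E\rangle=\bar\varepsilon$ and $\langle\Pi_n^H\rangle=\bar\delta$.

Put $q=p/3$ and $x^{[q]}=\mathrm{sgn}(x)|x|^q$. The structure functions of [5] are

$$S^E_p=k_n^{-q}\langle|\Pi^E_n|^q\rangle,\qquad S^H_p=k_n^{-2q}\langle|\Pi^H_n|^q\rangle,\qquad \tilde S^H_p=k_n^{-2q}\langle(\Pi^H_n)^{[q]}\rangle .$$

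Here $S^H_p$ gives the even moments and $\tilde S^H_p$ the odd moments, both continued to real $p$. Their exponents are $\zeta^E(p)$, $\zeta^H(p)$ and $\tilde\zeta^H(p)$, and the exponent of $\langle|u_n|^p\rangle$ is $\zeta^u(p)$.

The exponent of a sequence $S(k_n)$ means $\liminf_{n\to\infty}(-\ln|S(k_n)|/\ln k_n)$. This is the usual exponent for a power law, and it allows oscillating prefactors. By the Hölder inequality $\zeta^E$, $\zeta^H$ and $\zeta^u$ are concave.

It is convenient to use the growth rate

$$\rho_q(X)=\limsup_{n\to\infty}\|X_n\|_q^{1/n},\qquad \|X\|_q=\langle|X|^q\rangle^{1/q}.$$

Then

$$\zeta^E(p)=q-q\log_\lambda\rho_q(\Pi^E),\qquad \zeta^H(p)=q-q\log_\lambda\rho_q(\eta).\tag{5}$$

**Lemma.** *Let $q>0$, $a\ne0$ and $W_n=Z_n-aZ_{n-1}$. Then $\rho_q(W)\le\rho_q(Z)$, with equality unless $\rho_q(Z)=|a|$.*

*Proof.* The quantity $\|\cdot\|_q^{\min(q,1)}$ is subadditive, which gives the inequality. The formula $Z_n=a^{n-1}Z_1+\sum_{m=2}^na^{n-m}W_m$ gives $\rho_q(Z)\le\max(|a|,\rho_q(W))$. This settles the case $\rho_q(Z)>|a|$. If $\rho_q(Z)<|a|$, then $a^{-m}Z_m\to0$ in $L^q$, so $Z_n=-\sum_{m>n}a^{n-m}W_m$. Since $\rho_q(W)<|a|$, this series gives $\rho_q(Z)\le\rho_q(W)$. ∎

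We begin with the even moments.

**Theorem 1.** *Let $p>0$. If $\zeta^E(p)\ne p/3$ and $\zeta^E(p)<2p/3$, then*

$$\zeta^H(p)=\zeta^E(p).$$

*For $p\ge3$, without either condition, $\zeta^E(p)=\min\{p/3,\zeta^H(p)\}$.*

*Proof.* By (5), the condition $\zeta^E(p)<2p/3$ says that $\rho_q(\Pi^E)>1/\lambda$. The lemma with $a=-1/\lambda$ gives first $\rho_q(T)>1/\lambda$ and then $\rho_q(T)=\rho_q(\Pi^E)$. The lemma with $a=1$ gives $\rho_q(\eta)=\rho_q(T)$ unless $\rho_q(T)=1$, which is the K41 value.

For $q\ge1$ we have $\|\Pi^E_n\|_q\ge\bar\varepsilon$. Hence $\rho_q(T)=\rho_q(\Pi^E)\ge1$, and the lemma gives $\rho_q(\Pi^E)=\max(1,\rho_q(\eta))$. ∎

If the scaling is anomalous just above $p=3$, the equality extends to $p=3$ by continuity.

There is also a bound at finite viscosity. Suppose that $q\ge1$ and that $\|T_{n+1}\|_q\ge r\|T_n\|_q$ at some shell, with $r>1$. By (3), both $\|\eta_n\|_q$ and $\|\Pi_n^E\|_q$ lie between $(1-1/r)\|T_{n+1}\|_q$ and $2\|T_{n+1}\|_q$. The ratio $S^H_p/S^E_p$ therefore lies between $[(1-1/r)/2]^q$ and its inverse, for any $\nu$ and on either side of $K_H$.

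The excess of $\zeta^H$ over $\zeta^E$ reported in [5] thus cannot persist in a long, anomalous inertial range. Conversely, the fluctuations of the helicity flux determine the energy exponents for $p\ge3$. This gives an exact form to the link between helicity and intermittency suggested by Biferale and Kerr [12].

Next we find the contribution of the mean flux $\bar\delta$ to the odd moments.

**Theorem 2.** *Let $p>3$ and $s=(p-3)/2$.*

*(i) For $n\ge n_0$ and every continuous $F$ of polynomial growth,*

$$\langle\Pi^H_n\,F(H_{\le n})\rangle=\bar\delta\,\langle F(H_{\le n})\rangle.\tag{6}$$

*If $\zeta^u(2s)<s$, which always holds for $p\ge6$, then the structure function of order $p$*

$$k_n^{-2}\big\langle\Pi^H_n\,|H_{\le n}/k_n|^{s}\big\rangle\quad\text{has exponent}\quad 2+\zeta^u(p-3).\tag{7}$$

*(ii) Let $C_p=k_n^{-2q}\langle(\Pi^H_n-\bar\delta)^{[q]}\rangle$ be the centred odd moment. Then $\tilde S^H_p-C_p$ has the sign of $\bar\delta$. If $\zeta^H(p-3)=\zeta^E(p-3)<2(p-3)/3$, as in Theorem 1, its exponent is $2+\zeta^E(p-3)$.*

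*Proof.* (i) Let $\Phi'=F$. In a stationary state the time derivative of $\Phi(H_{\le n})$ has zero mean. This is a classical device, used for turbulent pdfs by Pope and Ching [13]. By (4),

$$\langle\Pi^H_nF\rangle_\nu=\bar\delta\langle F\rangle_\nu-\langle D_nF\rangle_\nu .\tag{8}$$

The last term is $O(\nu)$ at fixed $n$, which proves (6).

Put $Y_n=H_{\le n}/\kappa_n$. By (6), the structure function in (7) equals $\bar\delta k_n^{-2}\langle|Y_n|^s\rangle$. Now $E_n=Y_n+Y_{n-1}/\lambda$, and the condition $\zeta^u(2s)<s$ says that $\rho_s(E)>1/\lambda$. The lemma gives $\rho_s(Y)=\rho_s(E)$, so $\langle|Y_n|^s\rangle$ has exponent $\zeta^u(2s)$.

Finally, $\bar\varepsilon\le\langle|\Pi_n^E|\rangle\le Ck_n\max_{|m-n|\le2}\langle|u_m|^3\rangle$ gives $\zeta^u(3)\le1$. Hence $\zeta^u(2s)\le2s/3<s$ when $2s\ge3$.

(ii) For real $x$ and $d$,

$$x^{[q]}-(x-d)^{[q]}=q\,d\int_0^1|x-vd|^{q-1}dv .$$

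The integral is continuous, homogeneous, and positive for $(x,d)\ne(0,0)$. It therefore lies between two positive multiples of $|x|^{q-1}+|d|^{q-1}$. Taking $x=\Pi_n^H$ and $d=\bar\delta$, we find that $(\tilde S^H_p-C_p)/\bar\delta$ lies between two positive multiples of

$$k_n^{-2}S^H_{p-3}+|\bar\delta|^{q-1}k_n^{-2q}.$$

Under the stated condition the first term has the smaller exponent. ∎

Equation (6) says that the two-fifteenth law holds conditionally on every value of the resolved helicity. The curve (7) starts from the value 2 at $p=3$, and its concavity needs no assumption on the sign of a pdf. For K41 scaling it reduces to the dimensional value $p/3+1$ of [8]. In general it lies at least one unit above $\zeta^u(p)$, because concavity gives $\zeta^u(p)\le\zeta^u(p-3)+\zeta^u(3)$.

Equation (8) also gives a range of validity at finite $\nu$. Use integral-scale units. Suppose that the velocity moments of orders $p-3$ and $p-1$ follow their power laws within $\nu$-independent factors, with exponents below half the order. Then

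$$\langle|D_n||Y_n|^s\rangle_\nu\le\|D_n\|_{s+1}\|Y_n\|_{s+1}^s\le C\nu k_n^{3-\zeta^u(p-1)} .$$

On at least one of any two neighbouring shells, $\langle|Y_n|^s\rangle_\nu\ge ck_n^{-\zeta^u(p-3)}$. On such shells the viscous term is negligible for

$$k_n\ll K_H(p)=(|\bar\delta|/\nu)^{1/[3-\zeta^u(p-1)+\zeta^u(p-3)]}.$$

For K41 exponents this is the wave number $K_H$ of [3].

If $C_p$ were negligible, the odd curve of [5] would be exactly $2+\zeta^E(p-3)$. At $p=3$ the centred moment does vanish, but we now show that such a cancellation is exceptional at higher orders.

For this purpose we allow the cut-off to be slightly smoothed. For $g=(g_0,\dots,g_{L-1})\in\mathbb R^L$, give shell $n-j$ the weight $1+g_j$ in the resolved helicity. The flux becomes

$$\Pi^g_n=\Pi^H_n+\sum_{j=0}^{L-1}g_j\,(\Pi^H_{n-j}-\Pi^H_{n-j-1}).\tag{9}$$

Its mean is still $\bar\delta$ for $n\ge n_0+L$. The sharp cut-off is $g=0$, and the monotone filters fill a set of positive measure in every neighbourhood of it. Let $\tilde\zeta^H(p;g)$ be the exponent of $k_n^{-2q}\langle(\Pi^g_n)^{[q]}\rangle$.

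We say that the cascade is *forward at order $p$* if, for some $c>0$ and all large $n$, one of the following holds:

- (A) $\langle|\Pi^H_n|^{q-1}\Pi^E_n\rangle\ge c\,\langle|\Pi^H_n|^{q-1}|\Pi^E_n|\rangle$.
- (B) $q$ is an odd integer and $\langle(\Pi^E_n)^q\rangle\ge c\,\langle|\Pi^E_n|^q\rangle$.

These conditions only ask that backscatter does not cancel the weighted energy flux. The negative energy fluxes were found to be negligible in [5]. If they are absent, (A) holds at every order with $c=1$.

**Theorem 3.** *Let $p>3$ and $\zeta^E(p)<p/3$.*

*(i) At the sharp cut-off, the structure function $k_n^{-q-1}\langle\Pi^H_n\,T_{n+1}^{[q-1]}\rangle$, which is linear in the helicity flux, has exponent $\zeta^E(p)$. Its sign is $(-1)^n$ at every shell where $\|T_{n+1}\|_q>\|T_n\|_q$.*

*(ii) Suppose also that the cascade is forward at order $p$. For every sufficiently large $L$ there is a neighbourhood of $g=0$ in which*

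$$\tilde\zeta^H(p;g)=\zeta^E(p)$$

*for all $g$ outside a closed set of Lebesgue measure zero.*

*Proof.* Put $\tau_n=\|T_n\|_q$. By the proof of Theorem 1, $\rho=\rho_q(T)=\rho_q(\Pi^E)>1$. Fix $r$ with $1<r<\rho$.

We first select shells at which all lower shells are controlled, by the device of Pólya peaks from function theory. Take $m_i\to\infty$ with $\tau_{m_i}^{1/m_i}\to\rho$. Let $n_i+1$ be an index $m\le m_i$ at which $\tau_mr^{-m}$ is largest. This maximum tends to infinity, so $n_i\to\infty$. Its $(n_i+1)$-th root is then at least its $m_i$-th root, so $\tau_{n_i+1}^{1/n_i}\to\rho$.

We call the shells $n=n_i$ peaks. At a peak, with $\tau=\tau_{n+1}$,

$$\tau_{n+1-j}\le r^{-j}\tau,\qquad \|\eta_n\|_q\le2\tau,\qquad \|\Pi^E_{n-j}\|_q\le2r^{-j}\tau\qquad(j\ge0).\tag{10}$$

(i) By (3) and the Hölder inequality, at every shell,

$$\big|\langle\eta_nT_{n+1}^{[q-1]}\rangle-\tau_{n+1}^q\big|\le\tau_{n+1}^{q-1}\tau_n .$$

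This gives the sign, and shows that the exponent is at least $\zeta^E(p)$. At the peaks the average is at least $(1-1/r)\tau^q$, which gives equality.

(ii) By (2), (3) and (9), $\Pi^g_n=\kappa_nX_n(g)$ with

$$X_n(g)=\eta_n+\sum_{j=0}^{L-1}g_j(-\lambda)^{-j}(\Pi^E_{n-j}-\Pi^E_{n-j-1}).$$

This is a fixed linear combination of $T_{n-L},\dots,T_{n+1}$. Hence $\tilde\zeta^H(p;g)\ge\zeta^E(p)$ for every $g$, and indeed at every order $p\ge3$.

For the opposite inequality, define at the peaks

$$M_n(g)=\tau^{-q}\langle X_n(g)^{[q]}\rangle .$$

With $|g|=\sum_j|g_j|$, (10) gives $\|X_n(g)-\eta_n\|_q\le4|g|\tau$. By the Hölder inequality, the $M_n$ and their gradients are bounded on bounded sets, uniformly in $n$. A subsequence therefore converges locally uniformly to a continuous function $M$. Wherever $M(g)\ne0$ we have $\tilde\zeta^H(p;g)=\zeta^E(p)$. It remains to show that the zeros of $M$ near $g=0$ have measure zero.

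In the direction $w_j=(-\lambda)^j$ the sum telescopes:

$$X_n(g+\theta w)=X_n(g)+\theta Z_n,\qquad Z_n=\Pi^E_n-\Pi^E_{n-L},\qquad\|Z_n\|_q\le4\tau .$$

Put $\beta=c(1-1/r)^q$, and take $L$ so large that $q4^qr^{-L}\le\beta/3$.

*Case (A).* Let $V=(|T_{n+1}|-|T_n|)_+$. By (3), $|\eta_n|\ge V$ and $|\Pi^E_n|\ge V$. Since $|T_{n+1}|\le|T_n|+V$, we also have $\|V\|_q\ge(1-1/r)\tau$. Thus (A) gives

$$\langle|\eta_n|^{q-1}\Pi^E_n\rangle\ge c\langle V^q\rangle\ge\beta\tau^q .$$

By (10),

$$|\langle|\eta_n|^{q-1}\Pi^E_{n-L}\rangle|\le2^qr^{-L}\tau^q\le\beta\tau^q/3 .$$

Next we replace $\eta_n$ by $X_n(g)$. The difference $\big||x|^{q-1}-|y|^{q-1}\big|$ is at most $|x-y|^{q-1}$ for $q\le2$, and at most $(q-1)|x-y|(|x|+|y|)^{q-2}$ for $q>2$. For $|g|\le1$ the Hölder inequality then gives

$$\big|\langle(|X_n(g)|^{q-1}-|\eta_n|^{q-1})Z_n\rangle\big|\le C_q\,|g|^{\min(1,q-1)}\tau^q .$$

Choose $\gamma>0$, independent of $n$, so that the right side is at most $\beta\tau^q/3$ for $|g|\le\gamma$. On this ball the derivative of $M_n$ along $w$ satisfies

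$$\partial_wM_n(g)=q\tau^{-q}\langle|X_n(g)|^{q-1}Z_n\rangle\ge q\beta/3 .$$

So $M$ is strictly increasing along every segment of the ball parallel to $w$. Each such segment contains at most one zero, and the zero set has measure zero by Fubini's theorem.

*Case (B).* Now $M_n$ and $M$ are polynomials of degree at most $q$. The coefficient of $\theta^q$ in $M_n(\theta w)$ is $\tau^{-q}\langle Z_n^q\rangle$. Since $\|\Pi^E_n\|_q\ge(1-1/r)\tau$, (B) gives $\langle(\Pi_n^E)^q\rangle\ge\beta\tau^q$. By (10),

$$|\langle Z_n^q-(\Pi^E_n)^q\rangle|\le q(4\tau)^{q-1}\,2r^{-L}\tau\le\beta\tau^q/3 .$$

The coefficient is therefore at least $2\beta/3$. So $M$ is a non-zero polynomial, and its zero set has measure zero. ∎

This has a consequence for the anti-symmetric part $\psi_n^-(x)=\psi_n(x)-\psi_n(-x)$, $x>0$, of the pdf of $\Pi^g_n$. Suppose that Theorem 3(ii) applies to $g$ at $p=5$, and that $\zeta^E(6)\ge\zeta^E(5)$. If $\psi_n^-$ had one sign for all large $n$, the Hölder inequality would give

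$$\zeta^E(5)=\tilde\zeta^H(5;g)\ge\tfrac13\tilde\zeta^H(3;g)+\tfrac23\tilde\zeta^H(6;g)\ge\tfrac23+\tfrac23\zeta^E(5).$$

This means $\zeta^E(5)\ge2$, which contradicts $\zeta^E(5)<5/3$. For these filters $\psi^-_n$ therefore changes sign at infinitely many shells, and the positivity assumed in [5] fails.

The relations (3) alone cannot exclude the sharp cut-off from the exceptional set. To see this, take the binomial cascade of [14], $\Theta_{n+1}=\Theta_n(1+b\sigma_n)$. Here the $\sigma_n=\pm1$ are independent fair signs, $\Theta_1>0$ is constant, and $0<b<1-1/\lambda$. Set

$$T_n=\Theta_n-\frac{\bar\delta}{(1+\lambda^{-1})\kappa_n}.$$

Then (3) gives

$$\Pi^E_n=\Theta_{n+1}+\Theta_n/\lambda>0,\qquad \Pi^H_n=\bar\delta+b\kappa_n\sigma_n\Theta_n .$$

The exponents are $\zeta^H(p)=\zeta^E(p)=q-\log_\lambda\{[(1+b)^q+(1-b)^q]/2\}$, and (A) holds. However, $C_p=0$ by symmetry. The proof of Theorem 2(ii) then gives $\tilde\zeta^H(p)=2+\zeta^E(p-3)$ for all $p>3$.

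This example is not a solution of (1). It shows how two separate curves can arise from an exact symmetry, which almost every small change of the filter destroys.

## 3 Conclusion

In the GOY model the even moments of the helicity flux bring no new anomalous exponents: they equal those of the energy flux. The mean helicity flux generates an exact law at every order $p>3$, with exponents $2+\zeta(p-3)$ continuing the two-fifteenth law. In a forward, anomalous cascade this contribution is subleading for almost every filter near the sharp cut-off, and the odd moments then have the energy exponents as well. The two-fifteenth law is visible because the larger contribution vanishes at $p=3$.

The proofs apply equally to the Sabra model [15], whose energy balance also has the form (2). Equation (6) holds in the two-component models of [6,8] too, if the helicity input is constant. Theorems 1 and 3 rely on each shell having one sign of helicity, so they make no claim about the Navier–Stokes equation. We have not determined the odd exponents for $p<3$, nor whether the exactly sharp cut-off is exceptional in Theorem 3(ii).
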